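\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title[Knapsack for convex polygons]{Two-dimensional knapsack for convex polygons: factors $2+\eps$ and $3+\eps$, and APX-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of packing a maximum-weight subset of $n$ convex polygons into a square of side $N$, using translations and arbitrary rotations. Merino and Wiese gave an $O(1)$-approximation with running time $(nN)^{(\log nN)^{O(1)}}$. We give a $(3+\eps)$-approximation that runs in polynomial time for arbitrary input data, and a $(2+\eps)$-approximation that runs in time $(nN)^{O_\eps(\log N)}$. For unit weights the second algorithm is a $(1+\eps)$-approximation. Neither algorithm uses resource augmentation or restricts the shapes of the polygons. We also prove that the weighted problem is APX-hard, so it has no PTAS unless $\mathsf{P}=\mathsf{NP}$. Our main tool is a resource contraction lemma for arbitrarily rotated convex polygons.
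\end{abstract}

\maketitle

\section{Introduction}

An instance of the two-dimensional geometric knapsack problem (2DKP) consists of a square $K$ of integral side length $N\ge2$ and $n$ convex polygons with integral vertices. Each polygon $P$ has a weight $w(P)>0$. A \emph{packing} places some of the polygons in $K$, by translations and arbitrary rotations, so that their interiors are disjoint. We look for a packing of maximum weight and denote one by $\OPT$.

Much is known when the items are axis-parallel. Squares admit an EPTAS~\cite{HW}, and rectangles admit a QPTAS if the input numbers are quasi-polynomially bounded~\cite{AW}. For rectangles that may be turned by 90 degrees, Kar, Khan, and Wiese~\cite{KKW} recently gave a PTAS for unit weights and a $(1.497+\eps)$-approximation for general weights.

The study of convex polygons with arbitrary rotations was started by Merino and Wiese~\cite{MW}. Their main result is an $O(1)$-approximation in time $(nN)^{(\log nN)^{O(1)}}$, with a constant that they do not optimize. They reduce the time to $(nN)^{O(1)}$ for triangles, and they obtain stronger results when the knapsack may be enlarged. A polynomial time $O(1)$-approximation is listed as open in~\cite{KKW}, even for arbitrarily rotated rectangles.

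\subsection{Our contribution}

Our first algorithm is polynomial in the binary encoding length $L$ of the instance.

\begin{thm}\label{thm:poly}
For every $\eps>0$ there is a polynomial time $(3+\eps)$-approximation algorithm for 2DKP.
\end{thm}

Within the time bound of~\cite{MW} we obtain a better factor, and an approximation scheme for unit weights.

\begin{thm}\label{thm:qpoly}
For every $\eps>0$ there is a $(2+\eps)$-approximation algorithm for 2DKP with running time $(nN)^{O_\eps(\log N)}L^{O_\eps(1)}$. If all weights are equal, it is a $(1+\eps)$-approximation.
\end{thm}

Both theorems come from one polynomial time algorithm, which loses only an $\eps$-fraction of $w(\OPT)$ and the weight of $O_\eps(\log N)$ polygons. It has three ingredients.

The first is a \emph{resource contraction lemma}. From any packing of polygons of small area we can remove a small total area and then enlarge all remaining polygons by a factor $1+\delta$. Long thin polygons make this difficult, since they can form chains from wall to wall or fans around a common point. We pass to a limit in which they become segments, and we use a separator theorem to split these into parts that are held in at most two places. Each part can then be stretched by an affine map.

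The second ingredient exploits this slack in polynomial time. We group the polygons into few convex containers of small area and fill these with a configuration LP.

The third handles thin polygons that are almost as long as the diagonal of $K$. They cannot be enlarged at all, and we pack them by solving a scheduling problem on two machines.

It is natural to ask whether the factor in Theorem~\ref{thm:poly} can be reduced to $1+\eps$. It cannot, unless $\mathsf{P}=\mathsf{NP}$.

\begin{thm}\label{thm:hard}
There is an $\eps_0>0$ such that approximating 2DKP within $1+\eps_0$ is $\mathsf{NP}$-hard, even if every polygon has at most eight vertices and all polygons but one have unit weight.
\end{thm}

The reduction uses exponentially large $N$. We do not decide whether the weighted problem has a PTAS or a QPTAS when $N$ is polynomially bounded. Also, the contraction lemma is proved by compactness, so the dependence of our running times on $\eps$ is not explicit.

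\subsection{Other related work}

Approximation schemes are known for spheres and for classes of fat objects~\cite{Ach}. Several polygon packing problems are $\exists\mathbb{R}$-complete~\cite{AMS}, and packing star-shaped polygons into a convex container of minimum area is APX-hard~\cite{Stars}.

We use several ideas from earlier work. Resource contraction lemmas were developed for axis-parallel rectangles in~\cite{Gal,KKW}. Merino and Wiese~\cite{MW} classify polygons by how close their length is to the diagonal, and they observe that only $O(\log N)$ packed polygons are thick compared with this difference. The vertical grid and the dynamic program in Section~\ref{sec:grids} follow Wiese's approach to independent sets of shrunk convex polygons~\cite{Wie}. Our LP is of the Karmarkar--Karp type~\cite{KK}, and our scheduling algorithm is in the style of Lawler and Moore~\cite{LM}. Lemma~\ref{lem:stretch} is an elementary asymptotic relative of the theorem that a convex disk can cover its shadow~\cite{KT}.

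\section{Approximation algorithms}\label{sec:alg}

We apply a similarity with rational coefficients so that
\[
K=\{(x,y):|y|\le\min(x,1-x)\}.
\]
The diagonals of $K$ now have length $1$, and one of them lies on the $x$-axis. We delete all input polygons that do not fit into $K$ on their own.

For each convex polygon $P$ we fix a longest segment in $P$ and call it the \emph{spine}. Let $\ell(P)$ be its length and let $h(P)$ be the extent of $P$ perpendicular to it. We put $g(P):=1-\ell(P)$ and $s(P):=g(P)+h(P)$, and we omit $P$ when it is clear. A \emph{homothet} of $P$ with ratio $\lambda$ is a translate of $\lambda P$.

\begin{lem}\label{lem:basic}
A convex polygon $P$ lies in an $\ell\times h$ rectangle and contains an $(\ell/2)\times(h/4)$ rectangle with parallel sides. We have $h\le\ell$ and $\area(P)\ge \ell h/2$. If $P\subseteq K$, the ends of its spine are within distance $3g$ of the two ends of a diagonal, so $P$ is within distance $3s$ of this diagonal. Every input polygon has $h\ge1/(4N^2)$.
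\end{lem}
\begin{proof}
The orthogonal projection of $P$ to the line of the spine is the spine itself. Moreover, $P$ contains two triangles over the spine whose heights sum to $h$. This gives the first two sentences. Let the extents of the spine parallel to the sides of $K$ be $2^{-1/2}-e_1$ and $2^{-1/2}-e_2$. Then $2^{-1/2}(e_1+e_2)\le1-\ell^2\le2g$, so $e_1+e_2\le3g$. Finally, an input polygon has area at least $1/(4N^2)$ after scaling.
\end{proof}

We use two facts from~\cite{BPR} about polynomial inequalities of bounded degree. First-order sentences with a constant number of real variables can be decided in polynomial time. A solution of a Boolean combination of $m$ inequalities in $k$ variables can be found in time $m^{O(k)}$ times a polynomial in the bit length. Accordingly, we output placements as real algebraic numbers.

\begin{lem}\label{lem:exact}
Let $V\le\min\{L,O(nN)\}$ be the total number of vertices. A packing of maximum weight among those with at most $k$ polygons can be found in time $V^{O(k)}L^{O(1)}$.
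\end{lem}
\begin{proof}
Try all subsets of size at most $k$, and describe each placement by four variables. Two convex polygons do not overlap if and only if the line of one of their edges separates them. So feasibility is a Boolean combination of $V^{O(1)}$ inequalities of bounded degree.
\end{proof}

Our main task is to prove the following statement.

\begin{proposition}\label{prop:main}
For every $\eps>0$ there is a polynomial time algorithm that computes a packing $\ALG$ with
\[
w(\ALG)\ge\max\left\{\tfrac12w(\OPT\setminus X_1),\ w(\OPT\setminus X_2)\right\}-O(\eps)\,w(\OPT)
\]
for some sets $X_1,X_2\subseteq\OPT$ with $|X_1|=O_\eps(1)$ and $|X_2|=O_\eps(\log N)$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:poly} and~\ref{thm:qpoly}]
Return the better of $\ALG$ and the packing from Lemma~\ref{lem:exact}, and let $z$ be its weight. With $k=O_\eps(1)$ we get $(1-O(\eps))w(\OPT)\le w(X_1)+2w(\ALG)\le3z$. With $k=O_\eps(\log N)$ we get $(1-O(\eps))w(\OPT)\le w(X_2)+w(\ALG)\le2z$. In the latter case choose $k\ge|X_2|/\eps$. For unit weights, either $|\OPT|\le k$ and the output is optimal, or $w(X_2)\le\eps w(\OPT)$. Rescale $\eps$.
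\end{proof}

From now on $\eps$ is smaller than an absolute constant and $1/\eps$ is an integer. The proposition rests on three lemmas. The first is the resource contraction lemma, proved in Section~\ref{sec:contraction}.

\begin{lem}\label{lem:contract}
For every $\alpha>0$ there is a $\delta>0$ with the following property. Consider a packing in $K$ of convex polygons of area at most $\delta$ each, and let $\sigma$ be the spine of one of them. We can remove polygons of total area at most $\alpha$ so that the others, enlarged by the factor $1+\delta$, can be packed in $K$ at distance at least $\delta$ from $\sigma$.
\end{lem}

The second, proved in Section~\ref{sec:slack}, finds packings when there is such slack.

\begin{lem}\label{lem:additive}
Fix $\alpha,\delta,b>0$, and let $\Omega$ be $K$ or $K\cap\{|y|\ge b\}$. Given convex polygons with $w(P)\le\area(P)$, we can compute in polynomial time a packing in $\Omega$ of weight at least $w(\cQ)-\alpha$, for every subset $\cQ$ such that $\{(1+\delta)P:P\in\cQ\}$ can be packed in $\Omega$.
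\end{lem}

The third is proved in Section~\ref{sec:diagonal}.

\begin{lem}\label{lem:diagonal}
Fix $0<\eta\le\eps^2$. Given polygons with $s(P)\le\eta$, we can compute in polynomial time a packing $\mathcal D$ in $K\cap\{|y|\le3\eta\}$ such that for every subset $\cQ$ that can be packed in $K$:
\begin{enumerate}[label=(\alph*)]
\item $w(\mathcal D)\ge\frac12w(\cQ\setminus X)$ for some set $X$ of at most three polygons;
\item $w(\mathcal D)\ge(1-\eps)\,w(\{P\in\cQ:h(P)\le\eps^2g(P)\})$.
\end{enumerate}
\end{lem}

\subsection{Large, light, and dense polygons}

We prove Proposition~\ref{prop:main}. To \emph{guess} a value means to try polynomially many options and keep the best feasible result. Guess $W$ with $w(\OPT)\le W\le2w(\OPT)$, and put $\rho(P):=W\area(P)/w(P)$.

Fix rational constants $\eps=\alpha_0>\alpha_1>\dots$, each sufficiently small in terms of its predecessor. For some $j<3/\eps$, the polygons of $\OPT$ for which one of $\area(P)$, $s(P)$, $\rho(P)$ lies in $(\alpha_{j+1},\alpha_j]$ have weight at most $\eps W$. We guess $j$, delete all such polygons from the input and from $\OPT$, and write $\alpha:=\alpha_j$ and $\beta:=\alpha_{j+1}$.

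A polygon is \emph{large} if $\area(P)>\alpha$, and \emph{diagonal} if $s(P)\le\beta$. Any other polygon has area at most $\beta$ and $s>\alpha$, hence $h\le\sqrt{2\beta}$ and $\ell\le1-\alpha/2$. We call it \emph{light} if $\rho(P)>\alpha$ and \emph{dense} if $\rho(P)\le\beta$. The dense polygons of $\OPT$ have total area at most $\beta$. Let $\lambda$ be their maximum length, or $0$ if there are none.

We may assume that $\OPT$ contains non-large polygons. Apply Lemma~\ref{lem:contract} to them with area loss $\eps\alpha$, where $\sigma$ is the longest of their spines. We may assume that $\beta\le\delta\le\alpha/4$. The light polygons that are removed have weight at most $\eps W$. We now find room for the dense polygons near $\sigma$.

Suppose first that $|\sigma|\le1-\delta/10$. Then $\OPT$ has no diagonal polygons, and we put $\Omega:=K$. Every segment in $K$ other than a diagonal can be lengthened and moved into the interior of $K$ by an arbitrarily small perturbation. By compactness, the $\delta$-neighborhood of $\sigma$ in $K$ contains a $(|\sigma|+\delta')\times\delta'$ rectangle, where $0<\delta'\le\delta/4$ depends only on $\delta$.

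Suppose next that $|\sigma|>1-\delta/10$. By Lemma~\ref{lem:basic} and symmetry, we may assume that the enlarged polygons avoid the band $|y|\le\delta/2$. We put $\Omega:=K\cap\{|y|\ge\delta/4\}$. The rectangle $[\delta/2,1-\delta/2]\times[\delta/4,\delta/2]$ is free.

In both cases $\Omega$ contains a free $(\lambda+\delta')\times\delta'$ rectangle. We guess the case and a multiple $\lambda'$ of $\delta'/4$ in $[\lambda+\delta'/4,\lambda+\delta'/2]$. Let $R$ be a $\lambda'\times(\delta'/2)$ rectangle. Then $R$ and the surviving light polygons of $\OPT$ fit into $\Omega$ even after enlarging them by $1+\delta'/4$. The algorithm has three steps.

\begin{enumerate}
\item Give $R$ the weight $W/\alpha$, which is at least twice the weight of any packing of light polygons. Apply Lemma~\ref{lem:additive} to $R$ and the light polygons. Their ratios of weight to area are $O_\eps(W)$, so after scaling the weights we can make the additive error $\eps W$. The result must contain $R$, and it loses only $O(\eps)W$ against the light polygons of $\OPT$.

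\item Among the dense polygons with $\ell\le\lambda'-\delta'/4$, choose a set of area at most $\beta$ with the FPTAS for one-dimensional knapsack. Enclose each chosen $P$ in a rectangle with rational sides, length at most $\lambda'$, height at most $2\sqrt\beta$, and area at most $4\area(P)$. Next-Fit-Decreasing-Height packs rectangles of total area $A$ and maximum height $H$ into a strip of width $\lambda'$ and height $2A/\lambda'+H$~\cite{CGJT}. For small $\beta$ they therefore fit into $R$.

\item In the second case, apply Lemma~\ref{lem:diagonal} with $\eta=\beta$ to the diagonal polygons. The result avoids $\Omega$, since $3\beta<\delta/4$.
\end{enumerate}

There are at most $1/\alpha$ large polygons in $\OPT$. Let $X_1$ consist of these and the set $X$ from Lemma~\ref{lem:diagonal}(a). Let $X_2$ consist of the large polygons and the diagonal polygons with $h>\eps^2g$ in $\OPT$. Diagonal polygons of this kind with $s\in(t/2,t]$ have area $\Omega(\eps^2t)$ each, and they lie in a region of area $O(t)$. So there are $O(\eps^{-2})$ of them. Since $s\ge1/(4N^2)$, we get $|X_2|=O_\eps(\log N)$. This proves Proposition~\ref{prop:main}.

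\subsection{Diagonal polygons}\label{sec:diagonal}

We prove Lemma~\ref{lem:diagonal}. All constants hidden in this subsection are absolute. Spines of non-overlapping polygons do not cross, so all polygons of a packing lie along the same diagonal. We may take it to be the horizontal one.

Let $p(P)$ be the length of the chord of $P$ that is perpendicular to the spine at its midpoint. By convexity, $h/2\le p\le h$, and over the middle half of the spine the boundary of $P$ has slope $O(h)$ relative to the spine. In a placement, the spine has slope $O(g)$ and its midpoint has abscissa $1/2+O(g)$. Its ends $(x_1,y_1)$ and $(x_2,y_2)$ satisfy $|y_1|+|y_2|\le1-|x_2-x_1|\le g+O(g^2)$. Hence:
\begin{enumerate}[label=(D\arabic*)]
\item $P$ meets the line $x=1/2$ in a chord of length $(1\pm O(\eta))p$;
\item the spine meets this line at a height $y$ with $|y|\le(1+O(\eta))g/2$.
\end{enumerate}

We regard the two halves of $K$ as machines and the height at $x=1/2$ as time. Non-vertical lines are identified with affine functions.

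\begin{defn}
A pair $(t,q)$ of nonnegative numbers is a \emph{mode} of $P$ if the following holds. For every line $\Lambda$ that is nonnegative on $[0,1]$ and has $\Lambda(1/2)\le t$, there is an affine function $\Delta$, nonnegative on $[0,1]$ and with $\Delta(1/2)\le q$, such that $P$ can be placed in $K$ between $\Lambda$ and $\Lambda+\Delta$.
\end{defn}

This can be tested in polynomial time. Every mode has $t\le3s$ and $q\ge h/3$, and we can always replace $q$ by $\min(q,3s)$.

\begin{lem}\label{lem:transfer}
Suppose that $P$ is placed along the horizontal diagonal between lines $\Lambda_0$ and $\Lambda_0+\Delta_0$. Suppose that $t:=\Lambda_0(1/2)\ge0$ and that $\Lambda_0$ has slope $O(t)$. Then $\big((1-O(\eta))t,\ (1+O(\eta))\Delta_0(1/2)\big)$ is a mode of $P$.
\end{lem}
\begin{proof}
Note that $t\le3\eta$. Let $\Lambda$ be nonnegative on $[0,1]$ with $t':=\Lambda(1/2)\le(1-C\eta)t$, for a large constant $C$. Let $d=O(t)$ be the slope of $\Lambda$ minus that of $\Lambda_0$. Apply the rigid motion close to the identity that takes $\Lambda_0$ to $\Lambda$ and takes $(1/2,t)$ to the point of $\Lambda$ with abscissa $(1-d)/2$. A point $(x,y)\in P$ has height $O(\eta)$ over $\Lambda_0$, so it moves to
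\[
x'=x-d/2+O(\eta t),\qquad y'=y-(t-t')+d(x-1/2)+O(\eta t).
\]
Thus $y'-x'=y-x-(t-t')+dx+O(\eta t)$. If $x\le6\eta$, then $dx=O(\eta t)$. If $x>6\eta$, then $y-x+dx\le0$. In both cases $y'\le x'$. Symmetrically $y'\le1-x'$. As the point is above $\Lambda$, it lies in $K$.

Let $q:=\Delta_0(1/2)$. The function $\Delta_0$ is nonnegative on $[3\eta,1-3\eta]$, so its slope is $O(q)$. The motion changes abscissae by $O(\eta)$ and multiplies heights over the line by $1+O(t^2)$. Hence we can take $\Delta=\Delta_0+O(\eta)q$.
\end{proof}

Call $P$ \emph{medium} if $h\le g/100$. Take supporting lines at the two ends of the chord that defines $p$. Place $P$ so that the lower one is the line $y=g/2-3h$ and the horizontal range of $P$ is centered at $1/2$. Then $P\subseteq[g/2,1-g/2]\times[0,g/2]\subseteq K$. Lemma~\ref{lem:transfer} gives the \emph{standard mode}
\[
t=(1-O(\eta))(g/2-3h),\qquad q=(1+O(\eta))p .
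\]

\subsubsection{The dynamic program}
Let $h_{\min}$ be the least value of $h$ among the given polygons. Let $G$ consist of $0$ and the powers of $1+\eta/n$ in $[h_{\min}/10,2]$. A medium polygon has one \emph{candidate}, namely its standard mode with $t$ rounded down and $q$ rounded up to $G$. The candidates of any other polygon are its modes in $G^2$ with $q\le4s$.

A sequence of candidates is \emph{valid} if the value $t$ of each member is at least $1+4\eta$ times the sum of the earlier values $q$. By the usual exchange argument for deadlines, a valid sequence stays valid when sorted by the \emph{key} $t+(1+4\eta)q$.

\begin{lem}\label{lem:schedule}
In polynomial time we can compute a packing in $K\cap\{|y|\le3\eta\}$ whose weight is at least that of any two valid sequences that together use no polygon twice.
\end{lem}
\begin{proof}
We scan the candidates by increasing key. A state consists of the position in the scan, two loads $z_1,z_2\in G$, and the last $C$ non-medium polygons selected, for a constant $C$. We may skip the current candidate. If its polygon is not remembered and $z_i\le t$, we may instead select it for side $i$ and replace $z_i$ by $z_i+(1+\eta)q$, rounded up to $G$. We compute a heaviest run starting from zero loads. Since $(1+\eta)(1+\eta/n)^n\le1+4\eta$, any two sequences as in the statement give a run.

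No run selects a polygon $P$ twice. Indeed, for a non-medium polygon both $q$ and the key are $\Theta(s)$. Between two selections of $P$ we would have selected $C$ candidates, each adding $\Omega(s(P))$ to a load of $O(s(P))$. This is impossible for large $C$.

To pack the first side, start with $\Lambda=0$. Place each selected polygon as in the definition of a mode, and replace $\Lambda$ by $\Lambda+\Delta$. To keep the lines rational, first round $\Delta(0)$ and $\Delta(1)$ up to multiples of a power of two in $(\eta q/2,\eta q]$. Then $\Lambda(1/2)\le z_1$ throughout. Pack the second side in the same way and turn it by 180 degrees about the center of $K$.
\end{proof}

\subsubsection{Existence of profitable sequences}
For part~(a), order the polygons of $\cQ$ along the line $x=1/2$. At most one has the center of $K$ in the interior of its chord, and we put it into $X$. Let $P_1,\dots,P_r$ be those above the center, from bottom to top. Let $\Lambda_i$ separate $P_i$ from $P_{i+1}$, and let $\Lambda_r:=3\eta$. Put $t_0:=0$, $t_i:=\Lambda_i(1/2)$, and $q_i:=t_i-t_{i-1}$. Put the first non-medium polygon $P_j$ into $X$, if there is one.

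Every other $P_i$ has a mode with $t\ge0.9t_{i-1}$ and $q\le(1+O(\eta))q_i$. If $P_i$ is medium, the standard mode works by (D1) and (D2). Otherwise $i>j$, and on $[3\eta,1-3\eta]$ we have
\[
\Lambda_{i-1}\ge\Lambda_j\ge-3s(P_j)\ge-O(t_j)\ge-O(t_{i-1}).
\]
So $\Lambda_{i-1}$ has slope $O(t_{i-1})$, and Lemma~\ref{lem:transfer} applies.

Distribute these polygons in order over two lists, always appending to the list with the smaller sum of the values $q_i$. The predecessors of $P_i$ in its list then have sum at most $t_{i-1}/2$. Hence both lists are valid after rounding the modes to candidates. (If $t$ is rounded to $0$, it was too small to allow any predecessor.) Keep the heavier list, and treat the polygons below the center in the same way. Lemma~\ref{lem:schedule} now gives~(a).

For part~(b), sort the polygons of $\cQ$ with $h\le\eps^2g$ by increasing $g$, and use their standard modes. Consider a prefix that ends with a polygon with $g=\gamma$. By (D1) and (D2), its values $q$ sum to at most $(1+O(\eps^2))\gamma$, and each is at most $2\eps^2\gamma$.

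Distribute the polygons greedily over $1/\eps$ lists as above. Within the prefix, the sums of the lists differ by at most $2\eps^2\gamma$. Delete the list of least weight. The prefix now has sum at most $(1-\eps+O(\eps^2))\gamma$. Distribute the remaining polygons greedily over two lists. A polygon with $g=\gamma$ then has predecessors of sum at most $(1-\eps+O(\eps^2))\gamma/2$, while its candidate has $t\ge(1-O(\eps^2))\gamma/2$. So both lists are valid. This proves Lemma~\ref{lem:diagonal}.

\section{Packing with slack}\label{sec:slack}

In this section we prove Lemma~\ref{lem:additive}. Losses written as $O(\alpha)$, $O(\beta)$, or $O(\delta)$ hide absolute constants. From Section~\ref{sec:grids} on, other constants may depend on $\alpha$ and $\delta$.

\subsection{Convex groups}

Consider equally spaced vertical lines with spacing $\tau$, and a convex polygon $P$ whose horizontal extent exceeds $2\tau/\delta$. Let $P^\circ$ be the convex hull of the intersections of $P$ with the lines that meet its interior.

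Then $P^\circ$ contains a homothet of $P$ with ratio $1-\delta$. To see this, let $z_0$ and $z_1$ be a leftmost and a rightmost point of $P$. For $z\in P$, the segment from $(1-\delta)z+\delta z_0$ to $(1-\delta)z+\delta z_1$ lies in $P$ and crosses a line on each side of its midpoint. So $(1-\delta)z+\delta(z_0+z_1)/2\in P^\circ$.

Let $T$ be a trapezoid with vertical sides, divided by vertical lines into $M$ equal columns. A \emph{tiling} partitions $T$ into convex polygons that have all vertices on the column boundaries and have vertical left and right edges of positive length.

\begin{lem}\label{lem:group}
Consider a tiling of $T$, a convex set $\Omega$, and $a,\beta,\delta\in(0,1/2)$. Measure areas relative to $\area(T)$. We can discard tiles that cover area $O(\beta)$ of $\Omega$, and partition the others into at most $a^{-1}(M/(\beta\delta))^{O(M/\beta)}$ \emph{single tiles} and \emph{groups}, such that:
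\begin{enumerate}[label=(\alph*)]
\item for each group $\cG$, the set $H(\cG):=\Omega\cap\conv(\bigcup\cG)$ has area at most $a$ and contains a homothet $H'(\cG)$ of itself with ratio $1-\delta$;
\item the sets $H'(\cG)$ and the single tiles are pairwise non-overlapping;
\item every tile overlaps at most $2M$ of the sets $H'(\cG)$.
\end{enumerate}
\end{lem}
\begin{proof}
By an affine map we may assume that the column boundaries are $x=0,\dots,M$ and that $\area(T)=1$. Within a column, each tile is a trapezoid. Join the points that divide its two vertical sides in the same ratio. These segments link up to graphs of continuous piecewise linear functions, which partition $T$. Let $f_u$ be the function with area $u$ below it.

Over its horizontal range, a tile $P$ is the union of the graphs of the $f_u$ with $u$ in some interval $J(P)$. Since $|f_v-f_u|\le2|v-u|$, the functions
\[
b_j(u):=|f_u(j-1)-2f_u(j)+f_u(j+1)|
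\]
are $8$-Lipschitz. If $P$ crosses the line $x=j$, then $b_j$ has a zero in $J(P)$, because the lower boundary of $P$ is convex and the upper one is concave. Let $c_j(u):=|J(P)|$, where $P$ is the tile that contains the graph of $f_u$ in column $j$.

Put $r:=\beta\delta/(10M^4)$. For $t=ar^{2i}$ with $1\le i\le\lceil2M/\beta\rceil$, the intervals $(rt,t/r)$ are disjoint. So for one such $t$, the set $B$ of all $u$ for which some $b_j(u)$ or $c_j(u)$ lies in $(rt,t/r)$ has measure at most $\beta$. Call a tile \emph{big} if $|J(P)|\ge t/r$ and \emph{small} if $|J(P)|\le rt$. We discard the other tiles, which have area at most $\beta$. There are at most $Mr/t$ big tiles, and they are the single tiles.

Cut $[0,1]$ at the points of a randomly shifted copy of $t\mathbb Z$. This divides $T$ into \emph{slabs}. A slab is \emph{bad} if its interval is shorter than $t$, has an end in $B$, or contains an end of $J(P)$ for a big tile $P$. The expected area of the bad slabs is at most $2t+2\beta+2Mr=O(\beta)$, and we fix a shift that achieves this. Discard the small tiles in bad slabs, and those for which $J(P)$ contains a cut point. The latter have area $O(r)$.

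Consider a good slab with interval $[u,v]$. If $b_j(u)>rt$ or $b_j(v)>rt$, then this value is at least $t/r>8t$. So $b_j$ has no zero in $[u,v]$, and no small tile of the slab crosses $x=j$. Cut the slab at all such lines, and remove the parts that lie in big tiles. At most $M$ \emph{blocks} remain. The remaining small tiles in one block form a group. There are at most $M/t$ groups, as required.

Over a block, $f_u$ and $f_v$ are within $e:=M^2rt$ of affine functions. Hence $H(\cG)$ lies between $f_u-2e$ and $f_v+2e$, and its area is at most $t+4Me\le a$. Discard the groups with $\area(H(\cG))<\beta t/M$, which loses at most $\beta$.

Any other $H(\cG)$ has a vertical chord of length at least $\beta t/M^2$. Shrink it by $1-\delta$ about the midpoint of this chord to get $H'(\cG)$. Every point of $H'(\cG)$ can move up and down by $\delta\beta t/(2M^2)\ge2e$ within $H(\cG)$. So $H'(\cG)$ lies in the block, which gives~(b). A big tile overlaps no block, and any other tile overlaps at most two good slabs. This gives~(c).
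\end{proof}

\subsection{Few containers}\label{sec:grids}

Put $k:=\lceil1/\alpha\rceil$, $B:=\lceil2/(\alpha\delta)\rceil$, and $M:=B^k$. A \emph{grid} consists of nested families $\cL_0\subset\cL_1\subset\cdots$ of vertical lines with spacings $W_i=B^jM^{-i}$, for some $0\le j<k$. A placed polygon $P$ has \emph{level} $i$ if its interior avoids $\cL_i$ and its horizontal extent exceeds $2W_{i+1}/\delta$. We then define $P^\circ$ with respect to $\cL_{i+1}$.

Suppose that all extents lie in $[1/m,1]$. Then $O(\log m)$ levels suffice. Choose $j$ at random, and shift the grid by a random multiple of the finest spacing. This gives $m^{O(1)}$ grids. A given polygon has no level with probability $O(\alpha)$. Indeed, its extent lies in an interval $(\alpha W_i,2W_i/\delta]$ for at most one $j$. Otherwise it lies in some $(2W_{i+1}/\delta,\alpha W_i]$, and $\cL_i$ hits the polygon with probability at most $2\alpha$.

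Disjoint polygons in $K$ that have levels define a hierarchy of \emph{cells}. The cells of level $0$ are the columns of $\cL_0$ that meet $K$, cut off at $y=\pm1$. A cell of level $i$ consists of $M$ columns of $\cL_{i+1}$. It is tiled by the polygons $P^\circ$ of level $i$ in it and by the trapezoids that they leave free in each column. These trapezoids are the cells of level $i+1$. Every polygon of level greater than $i$ lies in a cell of level $i+1$.

\begin{lem}\label{lem:cluster}
Let $0<a<1/2$, and consider a packing in the region $\Omega$ of Lemma~\ref{lem:additive}. After discarding area $O(\alpha)$ and scaling the polygons by $1-O(\delta)$, we can pack them into $2^{O(\log^2(1/a))}$ non-overlapping convex subsets of $\Omega$. Each of these is a single polygon or has area at most $a$.
\end{lem}
\begin{proof}
Treat each convex component of $\Omega$ separately. Shrink the polygons by $1-\delta$ so that they are disjoint. Fix a grid in which the polygons without a level have area $O(\alpha)$, and discard these. Replace every other $P$ by its homothet in $P^\circ$. Let $A=O(1)$ be the total area of the cells of level $0$. Cells of area greater than $a$ occur only in the first $D=O(\log(1/a))$ levels.

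Starting at level $0$, apply Lemma~\ref{lem:group} with parameters $a/A$, $\alpha/(AD)$, and $\delta$. Recurse on the single tiles that are cells of area greater than $a$. Cells of one level do not overlap, so we lose area $O(\alpha)$ and make $O(D/a)$ applications. Each application creates $a^{-1}D^{O(D)}$ sets.

We output the sets $H'(\cG)$, the polygons in single tiles $P^\circ$, and the intersections of $\Omega$ with the single cells on which we did not recurse. The contents of $H(\cG)$ are moved by the homothety into $H'(\cG)$. Each polygon is shrunk at most three times.
\end{proof}

\begin{lem}\label{lem:pricing}
Given a grid and a set of placed polygons with levels and prices, we can find in polynomial time a subset of maximum price whose polygons $P^\circ$ do not overlap.
\end{lem}
\begin{proof}
A possible cell of level $i$ is given by a column and a bottom and a top segment. Each segment lies on $y=\pm1$ or on an edge of some $P^\circ$. So there are polynomially many possible cells. By decreasing $i$, we compute the \emph{value} of each, which is the best price of polygons of level at least $i$ inside it.

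Non-overlapping convex polygons can be ordered so that, whenever a vertical line meets the interiors of two of them, the lower one comes first~\cite{GY}. We can therefore sweep a cell upwards with a \emph{frontier}, which has one segment in each of the $M$ columns. A step adds a polygon $P^\circ$ of level $i$ that lies in the cell above the frontier. It gains the price of $P$ and the values of the cells between the frontier and $P^\circ$. It then moves the frontier to the upper edges of $P^\circ$. At the end we gain the values of the cells above the frontier. Since $M$ is constant, this is a longest path problem in an acyclic graph of polynomial size.
\end{proof}

\subsection{The algorithm}

Write $P\preceq Q$ if $P$ can be placed inside $Q$. A \emph{shape} is a convex polygon with vertices in a set $\{(2^{-i}u,2^{-j}v):u,v\in\{0,\dots,C\}\}$, where $i,j\ge0$ are integers and $C=O(1/\delta)$ is fixed. Only $O(\log^2m)$ shapes have area at least $1/m$.

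Every convex polygon $P$ with $\ell\le1$ has a shape $S(P)$ with $P\preceq S(P)\preceq(1+\delta)P$. To see this, make the spine horizontal and take a mesh of size $\Theta(\delta\ell)\times\Theta(\delta h)$. The convex hull of the mesh cells that meet $P$ works, because of the inscribed rectangle in Lemma~\ref{lem:basic}. We find $S(P)$ by testing the shapes.

We always discard input polygons of area less than $\alpha/n$, which loses weight at most $\alpha$. The others and their shapes have inradius $\Omega(1/n)$. So for each such polygon or shape $P$ there are $n^{O(1)}$ rational \emph{discrete placements}, such that every placement of $(1+\delta)P$ in a given bounded region contains one of them. Trying all of them proves Lemma~\ref{lem:additive} with running time $2^{n^{O(1)}}$. Here and below we omit factors that are polynomial in the bit length.

\begin{lem}\label{lem:bootstrap}
Suppose that Lemma~\ref{lem:additive} holds for all $\alpha,\delta$ with running time $T_{\alpha,\delta}(n)$. Then it holds with running time $n^{O(1)}T_{\alpha',\delta'}(m)$, where $m=2^{O((\log\log n)^2)}$ and $\alpha',\delta'>0$ are constants.
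\end{lem}
\begin{proof}
We may assume that $n$ is large. By rescaling the constants, it suffices to lose weight $O(\alpha)$ against a set $\cQ$ that can be packed after enlarging it by $1+C'\delta$, for a large absolute constant $C'$.

Replace the polygons of $\cQ$ by their shapes, and apply Lemma~\ref{lem:cluster} with $a:=\log^{-3}n$. We get $m_0=2^{O((\log\log n)^2)}$ convex sets. Discard those of area less than $\alpha/m_0$. A set that is a single polygon gives a \emph{slot} of the corresponding shape. Any other set $H$ gives a \emph{container} $S(H/(1+\delta)^2)$, which has area at most $a$.

The slots and containers fit into $\Omega$ even after enlarging them by $1+\delta$. If $C'$ is large enough, each container holds the shapes assigned to it, enlarged by $(1+\delta)/(1-\delta)$.

For some $m=O(m_0)$, there are at most $m$ slots and containers, and each has area at least $1/m$. We guess how many there are of each shape. There are $m^{O(\log^2m)}=n^{o(1)}$ options. We pack them into $\Omega$ with the assumed algorithm, using areas as weights. This loses area at most $\alpha$. Let $n_S$ and $n'_R$ be the numbers of packed slots of shape $S$ and packed containers of shape $R$.

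Consider a set of discrete placements of polygons $S/(1-\delta)$ in $R$, where $S$ ranges over the $O(\log^2n)$ shapes of the input polygons. Suppose that in one of the $n^{O(1)}$ grids they all have levels and their polygons $P^\circ$ do not overlap. Then the vector $c=(c_S)$ that counts them is a \emph{configuration} of $R$. The shapes counted by a configuration can be packed into $R$. Conversely, a random grid shows that the contents of each container become a configuration after we discard an $O(\alpha)$-fraction of their area. So the following LP has value at least $w(\cQ)-O(\alpha)$:
\begin{align*}
\max\ \sum_Pw(P)y_P\quad\text{subject to}\quad
&\sum_cx_{R,c}\le n'_R&&\text{for all }R,\\
&\sum_{P:S(P)=S}y_P\le n_S+\sum_{R,c}c_Sx_{R,c}&&\text{for all }S,\\
&x\ge0,\quad0\le y\le1.
\end{align*}
Lemma~\ref{lem:pricing} is an exact separation oracle for the dual. So the ellipsoid method solves the LP in polynomial time.

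Keep $y$ fixed and make $x$ a basic solution. It then has $O(\log^2n)$ nonzero entries. Rounding them down loses room for shapes of total area $O(a\log^2n)\le\alpha$. Fill the remaining room for each shape with the heaviest polygons of that shape. Since $w(P)\le\area(S(P))$, this loses weight at most $\alpha$ against the LP.
\end{proof}

One application of Lemma~\ref{lem:bootstrap} gives running time $\exp\exp O((\log\log n)^2)$. A second gives $n^{O(1)}\exp\exp O((\log\log\log n)^2)=n^{O(1)}$. This proves Lemma~\ref{lem:additive}.

\section{Resource contraction}\label{sec:contraction}

In this section we prove Lemma~\ref{lem:contract}.

\subsection{Needles}

A \emph{$\gamma$-needle} is a convex polygon with $h\le\gamma\ell$. We first pack the given polygons into needles.

\begin{lem}\label{lem:needles}
For every small $\gamma>0$ there is a $\mu>0$ with the following property. Let $\cQ$ be a packing in $K$ of polygons of area at most $\mu$, and let $P_0\in\cQ$. There are non-overlapping $\gamma$-needles in $K$ into which we can pack $\cQ$ after discarding area $O(\gamma)$ and scaling by $1-O(\gamma)$. If $\ell(P_0)\ge4\gamma$, then $P_0$ contains a homothet of itself with ratio $1-O(\gamma)$ that overlaps no needle.
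\end{lem}
\begin{proof}
Turn $K$ so that it is axis-parallel and $P_0$ has horizontal extent at least $\ell(P_0)/\sqrt2$. Shrink all polygons by $1-\gamma$ about interior points. Let $\lambda_0:=\gamma$ and $\lambda_{i+1}:=\lambda_i^{10}$. For some $\lambda=\lambda_i$ with $i\le1/\gamma$, the polygons with horizontal extent in $(\lambda^{10},\lambda]$ have area at most $\gamma$. We discard them. The others are \emph{wide} or \emph{narrow}, according to their extent.

Divide $K$ into $M:=\lceil2/(\gamma\lambda)\rceil$ columns. Tile it by the sets $P^\circ$ of the wide polygons and by the trapezoids between them. Apply Lemma~\ref{lem:group} with $\Omega=K$, $\beta=\delta=\gamma$, and $a:=\gamma/(8M^2)$. A convex polygon of area at most $a$ that spans a column has $\ell\ge1/(2M)$ and $h\le2a/\ell\le\gamma\ell$. So all sets $H'(\cG)$ and all single tiles of area at most $a$ are needles. We choose $\mu$ below all possible values of $a$.

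The other single tiles are at most $1/a$ trapezoids. Refine the columns to a spacing $\tau\in[\gamma^2a/4,\gamma^2a/2]$, and slice these trapezoids accordingly. Discard the slices of area less than $\gamma a\tau$, which loses at most $\gamma$. Any other slice has $\ell\ge\area/\tau\ge\gamma a$ and $h\le2\tau\le\gamma\ell$.

Since $\tau=\Omega(\lambda^7)$, the narrow polygons that cross a refined line have area $O(\lambda^{10}/\tau)=O(\gamma)$, and we discard them. Finally, if $\ell(P_0)\ge4\gamma$, then $P_0$ is wide. In that case we discard $P_0^\circ$ and the at most $2M$ sets $H'(\cG)$ that overlap it.
\end{proof}

An affine map acts on a needle essentially through two numbers. If its linear part $A$ has positive determinant and $u$ is a unit vector, put $\lambda_1(u):=|Au|$ and $\lambda_2(u):=\det A/|Au|$.

\begin{lem}\label{lem:stretch}
Fix $A$. Let $Q$ run through a sequence of $o(1)$-needles whose spine directions $u$ satisfy $\lambda_1(u),\lambda_2(u)\ge1-o(1)$. Then $(1-o(1))Q\preceq A(Q)$.
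\end{lem}
\begin{proof}
After rigid motions and a scaling by $1+o(1)$, the spine lies on the $x$-axis and contains the origin, and $A(x,y)=(\lambda_1x+cy,\lambda_2y)$ with $\lambda_1,\lambda_2\ge1$ and $c=O(1)$.

There are parallel supporting lines at the ends of a longest vertical chord of $Q$. They enclose the spine, so their slope $m$ satisfies $|m|\le h/\ell$. The contraction by $1/\lambda_1$ towards this chord, parallel to these lines, maps $Q$ into itself. So does the vertical contraction by $1/\lambda_2$ towards the spine. Their composition has the linear part
\[
E(x,y)=\big(x/\lambda_1,\ (y+\theta x)/\lambda_2\big),\qquad\theta:=m(1/\lambda_1-1).
\]
Let $R_\theta$ be the rotation by $\theta$. On $Q$, the maps $A^{-1}R_\theta$ and $E$ differ by $O(h)=o(\ell)$ horizontally and by $O(h\theta^2)=o(h)$ vertically. By Lemma~\ref{lem:basic}, $A^{-1}R_\theta(Q)$ lies in a translate of $(1+o(1))Q$.
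\end{proof}

We also need Lee's separator theorem~\cite{Lee}. A \emph{string graph} is an intersection graph of finitely many path-connected sets in the plane. If it has $m$ edges, we can remove $O(\sqrt m)$ vertices so that every component has at most two thirds of the vertices.

\begin{lem}\label{lem:separator}
For every $\tau>0$ there is a $\zeta>0$ with the following property. Consider a string graph with vertex weights $\nu_v$ of total at most $1$. Suppose that $\sum\nu_u\nu_v\le\zeta$, summing over all pairs of equal or adjacent vertices. Then we can remove weight at most $\tau$ so that every component has weight at most $\tau$.
\end{lem}
\begin{proof}
Replace each set by $\lceil k\nu_v\rceil$ copies, for a huge $k$. Apply Lee's theorem as long as a component has more than $\tau k/2$ vertices. This takes $O_\tau(1)$ separators of size $O(\sqrt\zeta k)$, which is at most $\tau k/2$ in total for small $\zeta$. Remove a vertex if all its copies were removed.
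\end{proof}

\subsection{The limit packing}

Suppose that Lemma~\ref{lem:contract} fails for some $\alpha$. For each $n$, take a counterexample $(\cQ_n,\sigma_n)$ with $\delta=1/n$. Apply Lemma~\ref{lem:needles} with $\gamma=\gamma_n\to0$, where $P_0$ is the polygon with spine $\sigma_n$. Let $\alpha'$ be a small multiple of $\alpha$.

By a \emph{segment} we now mean a triple $(p,q,u)$ with $p,q\in K$, $|u|=1$, and $q-p=|q-p|u$. Thus even a segment of length zero has a direction. The segments form a compact metric space. Let $\nu_n$ be the measure that gives the spine of each needle the area of this needle. Passing to a subsequence, we may assume that $\nu_n$ converges weakly to a measure $\nu$ and that $\sigma_n$ converges to a segment $\sigma$. We have the following properties.

\begin{enumerate}[label=(\roman*)]
\item The segments contained in a given line have measure zero. Indeed, the needles whose spines are within distance $\rho$ of the line have area $O(\rho+\gamma_n)$.
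\item Segments in the support of $\nu$ cross neither each other nor $\sigma$. Here \emph{crossing} means meeting transversally in a point interior to both. This is an open condition, and it fails for spines of non-overlapping polygons.
\item The segments that have a given interior point have measure zero. Those in the support are collinear by (ii), so (i) applies.
\end{enumerate}

A \emph{pin} is a point such that the segments ending there have positive measure. There are countably many pins. Choose a finite set $Z$ that contains the corners of $K$, the ends of $\sigma$, and so many pins that the segments ending in other pins have measure at most $\alpha'$. The components of $(\partial K\cup\sigma)\setminus Z$ are the \emph{walls}. The walls and the points of $Z$ are the \emph{anchors}. A line is \emph{special} if it contains a point of $Z$ and is parallel or perpendicular to a line through two points of $Z$.

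Remove from the support of $\nu$ all segments that end in a pin outside $Z$, have an interior point in $Z$, or lie on a special line. This loses measure at most $\alpha'$. Let $Y$ be the remaining set.

\begin{enumerate}[label=(\roman*),start=4]
\item Almost every pair of segments in $Y$ is disjoint or meets only in a common end in $Z$.
\end{enumerate}
Indeed, by (ii), in any other pair the segments are collinear, or one contains an end of the other that is not a pin. Such pairs have measure zero by (i), (iii), and Fubini's theorem.

\subsection{Parts with at most two anchors}

Partition $Y$ into finitely many Borel \emph{classes} of diameter at most $\rho$, so that the segments of a class have the same ends in $Z$. The \emph{hull} of a class is the closed convex hull of its segments. A class with hull $H$ is \emph{regular} if one of the following holds whenever $F$ is a side of $K$, the segment $\sigma$, or a point of $Z$:
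\begin{enumerate}[label=(R\arabic*)]
\item $H\cap F=\emptyset$;
\item $H=\conv(\{z\}\cup E)$, where $z\in Z\cap F$ is an end of all segments of the class, and $E$ is a compact subset of an open half-plane whose boundary contains $F$;
\item $H$ lies in a closed half-plane whose boundary contains $F$, and $H$ meets this boundary only within one wall.
\end{enumerate}
For each fixed segment of $Y$, its class is regular once $\rho$ is small. For $F=\sigma$ this uses (ii). So the irregular classes have measure tending to $0$ with $\rho$, and we remove them.

Topologically, widen each wall on $\sigma$ to a thin hole, so that hulls touching it from opposite sides no longer meet there. Two classes are \emph{adjacent} if their hulls still have a common point outside $Z$. The sets $H\setminus Z$ are convex by (R2), so this defines a string graph.

By (iv), almost every pair of segments lies in distinct, non-adjacent classes once $\rho$ is small. So for small $\rho$ we can apply Lemma~\ref{lem:separator} with $\tau:=\alpha'/r^3$, where $r$ is the number of anchors. Fix such a $\rho$, and call the resulting components \emph{parts}.

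A part \emph{touches} an anchor if one of its hulls meets it. Three parts cannot touch the same three anchors, since this would give a plane drawing of $K_{3,3}$. (The vertex for a wall is drawn in its hole or outside $K$.) Hence at most $2r^3$ parts touch three or more anchors, and we remove them. So far we have lost measure $O(\alpha')$.

\subsection{Stretching the parts}

For each remaining part we choose an affine map $A$ close to the identity. It fixes the points of $Z$ that the part touches, and it preserves the lines of the walls that the part touches. Let $t>0$ be small.
\begin{itemize}
\item If these points and lines have a point in common, or if there are none, let $A$ be a homothety with ratio $1+t$ about such a point.
\item If they are two distinct points, choose coordinates with both on the $x$-axis. Let $A(x,y):=(x,(1+t)y)$.
\item Otherwise they are two parallel lines, or a line and a point outside it. Choose coordinates so that the lines are vertical and the point, if any, is the origin. Let $A(x,y):=(x,(1+t)y+\phi x)$ with $0<\phi<t$.
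\end{itemize}

Call a segment \emph{strict} if its direction has $\lambda_1,\lambda_2>1$. In the first case all segments are strict. In the second case all are strict except the horizontal and vertical ones. In the third case, each non-vertical direction is strict for all sufficiently small $\phi>0$. For the horizontal direction this holds because $\lambda_1=\sqrt{1+\phi^2}$, and for the others it follows by continuity from $\phi=0$. So we can fix $\phi$ and remove measure at most $\alpha'$ in total, so that all non-vertical segments are strict in the third case.

The remaining non-strict segments have $\lambda_1,\lambda_2\ge1$. They meet no anchor, since they would otherwise lie on a special line.

In each class choose a compact set of strict segments and a compact set of non-strict segments, so that the union $S$ of all these sets misses only measure $O(\alpha')$ of $\nu$. There is a $\lambda>1$ such that $\lambda_1,\lambda_2\ge\lambda$ for all strict segments in $S$. For $e\in S$ let $\hat e$ be $A(e)$, shrunk by $1/\lambda$ about its midpoint if $e$ is strict.

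\begin{claim}
If $t$ is small enough in terms of the hulls, then every $\hat e$ lies in the interior of $K$ and avoids $\sigma$, and segments $\hat e$ from different parts are disjoint.
\end{claim}
\begin{proof}
There are finitely many hulls. Those that are disjoint from some $F$, or from each other, remain so under maps close to the identity. Suppose that $H$ meets $F$. In case (R2), $A$ fixes $z$ and keeps $E$ in the open half-plane. In case (R3), $A$ preserves the half-plane, and $e$ is not contained in its boundary. In both cases $A(e)$ meets the boundary at most in an end, and only if $e$ meets an anchor. Then $e$ is strict and this end is cut off. So $\hat e$ lies in the open half-plane, which proves the first statement.

Now let two hulls of different parts intersect. If they touch a wall from opposite sides, their segments $\hat e$ lie in opposite open half-planes. Otherwise they meet only in a point $z\in Z$. By (R2) they then span closed cones that meet only in $z$. Both maps fix $z$, so the images of the cones also meet only in $z$, and no $\hat e$ contains $z$.
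\end{proof}

By compactness, all the distances in the claim are at least $2d$ for some $d>0$. By weak convergence, we can choose $\rho_n\to0$ so slowly that the needles whose spines are not within $\rho_n$ of $S$ have area $O(\alpha')+o(1)$. We discard them.

Assign each other needle $Q$ to a nearest $e\in S$, and replace it by $A(Q)$. If $e$ is strict, shrink $A(Q)$ by $1/\lambda$ about the image of the midpoint of the spine. The new set is within $o(1)$ of $\hat e$. Sets from the same part do not overlap because $A$ is injective. For large $n$, sets from different parts do not overlap by the claim. By Lemma~\ref{lem:stretch}, each new set contains a copy of $(1-o(1))Q$, into which we put the scaled contents of $Q$.

Finally, scale everything by $1+d$ about the center of $K$. This moves points by at most $d/2$. For large $n$ we have packed all polygons of $\cQ_n$ except for area $O(\alpha')+o(1)\le\alpha$. They are enlarged by $(1+d)(1-o(1))$ and have distance at least $d$ from $\sigma_n$. This contradicts the choice of $\cQ_n$ and proves Lemma~\ref{lem:contract}.

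\section{Hardness of approximation}\label{sec:hard}

We prove Theorem~\ref{thm:hard}. There is a $\gamma>0$ such that, given a $3$-regular graph $(V,E)$ and an integer $k$, it is $\mathsf{NP}$-hard to distinguish whether there is an independent set of size $k$ or none of size $(1-\gamma)k$~\cite{CC}. We may assume that $V=\{1,\dots,|V|\}$ and $k\ge|V|/4$. The notation $o(\cdot)$ refers to $k\to\infty$.

\subsection{The construction}

Let $c>0$ be a small rational constant, and let
\[
O:=\{(x,y):|x|,|y|\le\tfrac12,\ |x|+|y|\le1-c\}.
\]
At each vertex $v$, give the three incident edges $e$ numbers $a(v,e)$ equal to $2$, $3$, and $5$ times $k^{-3}100^{-v}$. For an edge $e=uv$, obtain the \emph{octagon} $P_e$ from $O$ by replacing the constraints $y\le\frac12$ and $x\le\frac12$ by
\[
y\le\tfrac12+a(u,e)\big(x-\tfrac1{100}\big)\qquad\text{and}\qquad x\le\tfrac12+a(v,e)\big(-y-\tfrac1{100}\big).
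\]
These are its \emph{$u$-side} and its \emph{$v$-side}. A quarter turn brings the second into the form of the first.

We add $2(k-1)$ \emph{diamonds} $\{|x|+|y|\le0.9c\}$. Octagons and diamonds have weight $1$. We also add a $(k+1)\times(k-2)$ rectangle of weight $10k$. The knapsack is $[0,k+1]^2$. After scaling, all coordinates are integers with $O(|V|)$ bits.

Suppose that there is an independent set of size $k$. The rectangle leaves a strip of height $3$. For each vertex $v$ of the set, stack its three octagons side against side. Those with factors $2$ and $3$ have their $v$-sides facing up, and the one with factor $5$ lies on top with its $v$-side facing down. With $a:=k^{-3}100^{-v}$, the slopes cancel to first order, and the stack has height $3-a/10+O(a^2)<3$. Place the stacks with spacing $1+1/k$. Two diamonds fit between any two consecutive stacks. This packing has weight $15k-2$.

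\subsection{Soundness}

Consider a packing of weight at least $(1-\eps)(15k-2)$, for a small constant $\eps$. It contains the rectangle, since $|E|+2k\le8k$. The rectangle is axis-parallel, because $(k+1)\cos\theta+(k-2)\sin\theta>k+1$ for $0<\theta\le\pi/4$. Join the two strips beside it. We get a packing of $(5-O(\eps))k$ octagons and diamonds in $[0,k+1]\times[0,3]$.

\subsubsection{The octagons form rows}
Divide the strip into \emph{boxes} of width $1$. A box is \emph{full} if the octagons cover all of it except area $\beta$, for a small constant $\beta$. It is \emph{good} if it and the ten boxes on each side exist and are full, and \emph{bad} otherwise.

For a suitable $\beta$ and all small $c$, every octagon within distance $3$ of a good box is within $1/1000$ of an axis-parallel unit square in one of three rows. Otherwise we could let $\beta,c\to0$ and obtain unit squares that cover $21$ boxes without forming rows in the middle. But squares that cover a piece of the bottom side must stand on it, and the same argument applies to the next two rows.

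The rows are nearly full. So each octagon within distance $2$ of a good box is met by a vertical line that crosses the top and bottom sides of it and of two other octagons. The three chords have total length at most $3$. Hence the octagon is within $o(1)$ of an axis-parallel copy of $O$ in its row.

Let $b$ be the number of bad boxes. Let $G$ be the total length, within good boxes, of the horizontal gaps between consecutive octagons of a row. In a maximal run of $r$ good boxes with gaps of length $G'$, the octagons cover area at most $(1-2c^2)(3r-G')+O(c^2)+o(r)$. At least $(b-20)/21$ boxes are not full, so the octagons cover at most $3b-\Omega(\beta b)+O(1)$ in bad boxes. Fix $c\le1/500$ with $c^2$ much smaller than $\beta$. Then the number of octagons is at most
\[
3k-G-\Omega(b)+o(k).
\]
There are fewer than $2k$ diamonds. Therefore $b+G=O(\eps)k$, and $(2-O(\eps))k$ diamonds are packed. From now on the constants may depend on $c$.

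\subsubsection{The rows are aligned}
Call the place between two consecutive octagons of a row a \emph{joint}. Only $O(\eps)k$ diamonds are within distance $2$ of a bad box or of a gap longer than $c/100$. Near any other diamond, the free space at one end of a joint has area at most $1.1c^2$, while the diamond has area $1.62c^2$. So the diamond uses joints of two adjacent rows, at horizontal distance at most $4c$, and no second diamond uses this pair.

The middle row has at most $k+o(k)$ joints in good boxes. Hence $(1-O(\eps))k$ of them have such a diamond both above and below. The three octagons to the right of the three joints involved form a \emph{column}. Their centers are within $5c\le1/100$ of the abscissa $x_0$ of the middle center. Different columns share no octagon.

\subsubsection{Columns are vertices}
In a column, each octagon has one modified side at its top or bottom. Let $a_1,a_2,a_3$ be the numbers of these sides. A vertical chord is at least as long as the distance from its end on the modified side to the line of the opposite side. So there are signs $s_i$ such that the chord of the $i$-th octagon at $x_0\pm0.4$ has length at least $1\pm0.4s_ia_i-0.03a_i$. The three chords have total length at most $3$, which gives
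\[
\Big|\sum_is_ia_i\Big|\le0.075\sum_ia_i .
\]
Let $v$ be the smallest vertex to which one of the three sides belongs, and let $T$ be the sum of the $a_i$ that belong to $v$. Suppose that not all three belong to $v$. Any signed sum of a proper subset of $\{2,3,5\}$ has absolute value at least a fifth of its total. The other $a_i$ sum to at most $T/20$. So the left side is at least $0.15T$ and the right side is less than $0.08T$, a contradiction.

Thus each column consists of the three edges at one vertex. Columns share no edge, so these vertices form an independent set of size $(1-O(\eps))k$. For small $\eps$ this exceeds $(1-\gamma)k$, which proves Theorem~\ref{thm:hard}.

\end{document}
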